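# Weak acyclicity needs unique equilibria only in subgames with a fraction of the players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrikant, Jaggard and Schapira proved that a finite game is weakly acyclic if every subgame has a unique pure Nash equilibrium. They asked whether weaker levels of their subgame-stability hierarchy suffice. We show that they do. Suppose that every subgame of an $n$-player game with at most $m$ strategies per player has an equilibrium. Then uniqueness is needed only in subgames where at most $\lceil(1-\frac1{3m})n\rceil$ players have a choice, and an equilibrium is reachable in at most $(m-1)n^2$ better responses. For $m=2$ the threshold $\lfloor 2n/3\rfloor$ suffices, and no fraction below $1/2$ does. For best responses and fixed $m$, a threshold of $n-\Omega(\log n)$ suffices, with paths of length polynomial in $n$.

## 1. Introduction

### Definitions

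A game $\Gamma$ has players $[n]=\{1,\dots,n\}$ and finite nonempty strategy sets $S_i$. A *subgame* is a product $G=\prod_i G_i$ of nonempty sets $G_i\subseteq S_i$, with the inherited payoffs. Player $i$ is *active* in $G$ if $|G_i|\ge2$.

A *move* is a change of strategy by one player that strictly increases her payoff. A *path* is a sequence of moves. A player is *unhappy* at a profile of $G$ if she has a move within $G$. An *equilibrium* of $G$ is a profile at which nobody is unhappy.

A game is *weakly acyclic* if from every profile some path leads to an equilibrium. It is *weakly acyclic under best response* if the path can be chosen to consist of best responses.

We also use a stronger property, based on the schedulers of Apt and Simon [1]. At each step a scheduler, who sees the history, names an unhappy player. That player then makes **any move she likes**. The game is *steerable in $T$ moves* if, from every profile, the scheduler can force an equilibrium within $T$ moves. The named players might always choose best responses, so steerability gives a best-response path of length at most $T$ from every profile.

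**Definition.** For $0\le k\le n$, let $\mathsf U_k$ be the class of $n$-player games in which

* every subgame has an equilibrium, and
* every subgame with at most $k$ active players has exactly one.

The classes of [2] are the extreme levels of this hierarchy. Subgame stability is $\mathsf{SS}=\mathsf U_0$, strict subgame stability is $\mathsf{SSS}=\mathsf U_1$, and unique subgame stability is $\mathsf{USS}=\mathsf U_n$. The intermediate levels are all distinct:
$$\mathsf{USS}=\mathsf U_n\subsetneq\mathsf U_{n-1}\subsetneq\dots\subsetneq\mathsf U_1=\mathsf{SSS}.$$
To see this, let $1\le k<n$ and give each player the strategies $0$ and $1$. Put $k+1$ players on a directed ring, each wanting to copy her predecessor, and let all others strictly prefer $0$. A subgame has two equilibria if all ring players are active, and one otherwise.

### Previous results

Takahashi and Yamamori [10] showed that $\mathsf{SS}$ implies weak acyclicity for two players but not for three. The main theorem of Fabrikant, Jaggard and Schapira [2] is that every game in $\mathsf U_n$ is weakly acyclic under best response. They also classify the game sizes for which $\mathsf U_0$ or $\mathsf U_1$ suffices. They close by asking for levels between $\mathsf{SSS}$ and $\mathsf{USS}$ that imply weak acyclicity. Their theorem is still the subgame criterion given in Milchtaich's 2026 account [6].

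Iimura [4] generalized that theorem in his study of unilaterally competitive games. As I recall it, his condition is that every subgame be strongly solvable in Nash's sense. This condition allows ties, but for strict games it coincides with $\mathsf{USS}$. It is covered by Proposition 5 below.

The move graphs of $\mathsf{USS}$ games are the unique sink orientations of cubes and grids [9, 3]. In the two-strategy case they have also been studied as Boolean networks [8]. It is known from this literature that at most $n$ better responses suffice in a $\mathsf{USS}$ game (see Lemma 2). For best responses, [2] gives no bound beyond the number of profiles, which can be $m^n$. I know of no earlier bound polynomial in $n$ for any fixed $m\ge3$.

### New results

**Theorem A (better responses).** Let $\Gamma\in\mathsf U_k$, put $d=n-k$, and suppose that
$$\sum_{i=1}^n\frac1{|S_i|}>3d-2. \tag{1}$$
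Then from every profile there is a path of length at most $k\sum_i(|S_i|-1)$ to an equilibrium. In particular, if all $|S_i|\le m$ and $k\ge(1-\frac1{3m})n$, then $\Gamma$ is weakly acyclic.

**Theorem B (best responses and arbitrary responses).** Let $m\ge2$, suppose all $|S_i|\le m$, and put $T=\binom{n+m-1}{n}-1$.

1. If $\Gamma\in\mathsf U_{n-1}$, then $\Gamma$ is steerable in $T$ moves.
2. If $\Gamma\in\mathsf U_{n-d}$, where $d\ge1$ and $n\ge(6m)^{m(d+2)}$, then $\Gamma$ is steerable in $mT$ moves.
3. If $m=2$ and $\Gamma\in\mathsf U_k$ with $k\ge\lfloor2n/3\rfloor$, then $\Gamma$ is steerable in $n(2k+1)$ moves.

In each case $\Gamma$ is weakly acyclic under best response.

**Theorem C (a limit).** For every $n\ge4$, some $n$-player game with two strategies per player lies in $\mathsf U_{2\lfloor n/4\rfloor-1}$ and is not weakly acyclic.

Theorem B(1) already has a weaker hypothesis and a stronger conclusion than the main theorem of [2]. For fixed $m$ we have $T=O(n^{m-1})$.

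Theorems A and C show that, for each fixed $m\ge2$, the least $k$ for which $\mathsf U_k$ forces weak acyclicity lies between $2\lfloor n/4\rfloor$ and $\lceil(1-\frac1{3m})n\rceil$. So linearly many levels between $\mathsf{SSS}$ and $\mathsf{USS}$ imply weak acyclicity, and linearly many do not.

All proofs are self-contained.

## 2. Two basic lemmas

We use two facts without comment. A move in a subgame is a move in every larger subgame. An equilibrium of $G$ is an equilibrium of every subgame of $G$ that contains it.

Let $\operatorname{dist}(x,y)$ be the number of players on which the profiles $x$ and $y$ differ, and let $\operatorname{agr}(x,y)=n-\operatorname{dist}(x,y)$. The subgame $\langle x,y\rangle=\prod_i\{x_i,y_i\}$ has $\operatorname{dist}(x,y)$ active players.

Write $G[i=a]$ for the subgame of $G$ in which player $i$ is fixed at $a$. For an active player $i$, write $G[i\ne a]$ for the subgame in which her strategy $a$ is deleted.

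**Lemma 1.** If $\Gamma\in\mathsf U_k$, then any two distinct equilibria $x,y$ of a subgame satisfy $\operatorname{dist}(x,y)>k$.

*Proof.* Both are equilibria of $\langle x,y\rangle$. ∎

The next lemma is the standard short-path argument for unique sink orientations.

**Lemma 2.** Let $\Gamma\in\mathsf U_k$, let $s$ be an equilibrium of a subgame $G$, and let $x\in G$ satisfy $\operatorname{dist}(x,s)\le k$. Then $G$ contains a path of length $\operatorname{dist}(x,s)$ from $x$ to $s$.

*Proof.* The only equilibrium of $\langle x,s\rangle$ is $s$. So if $x\ne s$, there is a move from $x$ inside $\langle x,s\rangle$. This move reduces the distance to $s$ by one. Repeat. ∎

## 3. Proof of Theorem A

Throughout this section, $\Gamma\in\mathsf U_k$ satisfies (1). The key step is to delete a strategy of an equilibrium without creating new equilibria far away from it.

**Lemma 3 (deletion lemma).** Let $s$ be an equilibrium of a subgame $G$, and let $I$ be a set of more than $k$ active players of $G$. Then there is $i\in I$ such that every equilibrium of $G[i\ne s_i]$ either is an equilibrium of $G$ or lies within distance $k$ of $s$.

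*Proof.* Put $p=|I|$. Then $k+1\le p\le n$, so $d\ge1$.

Suppose the lemma fails. For each $i\in I$, choose an equilibrium $y^i$ of $G[i\ne s_i]$ that is not an equilibrium of $G$ and satisfies
$$\operatorname{agr}(y^i,s)\le d-1. \tag{2}$$
In $G$, player $i$ is the only unhappy player at $y^i$. Hence the profiles $y^i$ are distinct.

Call an ordered pair $(i,j)\in I^2$ *exceptional* if $i=j$, or $y^i_j=s_j$, or $y^j_i=s_i$. By (2), the number of exceptional pairs is at most
$$p+2p(d-1)=p(2d-1).$$

Suppose $(i,j)$ is not exceptional. Then $y^i$ and $y^j$ both lie in the subgame $G[i\ne s_i]\cap G[j\ne s_j]$, and they are distinct equilibria of it. Lemma 1 gives $\operatorname{agr}(y^i,y^j)\le d-1$.

For an exceptional pair we use the trivial bound $\operatorname{agr}(y^i,y^j)\le n=(d-1)+(k+1)$. Since $k+1\le p$, we get
$$\sum_{i,j\in I}\operatorname{agr}(y^i,y^j)\le p^2(d-1)+p(2d-1)(k+1)\le p^2(3d-2).$$

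Now count the same sum player by player, as in Plotkin's bound for codes [7]. Let $c_{\ell,a}$ be the number of $i\in I$ with $y^i_\ell=a$. Then $\sum_a c_{\ell,a}=p$ for each player $\ell$. By the Cauchy–Schwarz inequality,
$$\sum_{i,j\in I}\operatorname{agr}(y^i,y^j)=\sum_{\ell=1}^n\sum_{a\in S_\ell}c_{\ell,a}^2\ge p^2\sum_{\ell=1}^n\frac1{|S_\ell|}.$$
The two estimates contradict (1). ∎

*Proof of Theorem A.* Put $\sigma(G)=\sum_i(|G_i|-1)$. We show by induction on $\sigma(G)$ that every $x\in G$ has a path in $G$, of length at most $k\sigma(G)$, to an equilibrium of $G$. The case $\sigma(G)=0$ is trivial.

Let $\sigma(G)\ge1$, and let $s$ be an equilibrium of $G$. If $\operatorname{dist}(x,s)\le k$, apply Lemma 2.

Otherwise apply Lemma 3 to $I=\{j:x_j\ne s_j\}$, obtaining a player $i$. Then $x\in G[i\ne s_i]$. By induction, a path of length at most $k(\sigma(G)-1)$ leads from $x$ to an equilibrium $y$ of $G[i\ne s_i]$. Either $y$ is an equilibrium of $G$, or $\operatorname{dist}(y,s)\le k$. In the second case Lemma 2 extends the path to $s$ with at most $k$ further moves. This completes the induction.

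Finally, if all $|S_i|\le m$ and $k\ge(1-\frac1{3m})n$, then $\sum_i1/|S_i|\ge n/m\ge3d$, so (1) holds. ∎

## 4. Proof of Theorem B

The paths of Section 3 need not consist of best responses, because a deleted strategy may be the best response. Theorem B therefore needs different arguments.

### 4.1 Safe strategies and part 1

Call $a\in G_i$ *safe* in $G$ if every equilibrium of $G[i=a]$ is an equilibrium of $G$. Call a game *anchored* if, in every subgame, every active player has a safe strategy.

**Lemma 4.** Every game in $\mathsf U_{n-1}$ is anchored.

*Proof.* Let $s$ be an equilibrium of a subgame $G$. The subgame $G[i=s_i]$ has at most $n-1$ active players, so $s$ is its only equilibrium. Thus $s_i$ is safe. ∎

The next proof develops the idea in [2] of fixing a player once she reaches her equilibrium strategy. The recursion is in the spirit of diameter bounds for polyhedra such as [5].

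**Proposition 5.** In an anchored game, every subgame $G$ with at most $r$ active players and at most $q$ strategies per player is steerable in
$$T(r,q)=\binom{r+q-1}{r}-1$$
moves.

*Proof.* We use induction on $r+q$. If $G$ has no active player, there is nothing to prove. This covers $r=0$ and $q=1$.

Otherwise, choose a safe strategy $a_i$ for each active player $i$. Delete all of these strategies at once, obtaining a subgame $G'$ with at most $q-1$ strategies per player.

*Phase 1.* Skip this phase if the starting profile is outside $G'$. Otherwise follow the scheduler for $G'$ as long as play remains in $G'$. This is legitimate, since a player who is unhappy in $G'$ is unhappy in $G$.

Within $T(r,q-1)$ moves, play either leaves $G'$ or reaches an equilibrium of $G'$. In the latter case, stop if the profile is an equilibrium of $G$. If it is not, name any unhappy player, whose move must then leave $G'$.

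*Phase 2.* The profile is now outside $G'$, so some active player $i$ plays $a_i$. Follow the scheduler for $G[i=a_i]$. It never names $i$, and the other players have the same strategies there as in $G$. So play stays in $G[i=a_i]$ and reaches an equilibrium of it within $T(r-1,q)$ moves. Since $a_i$ is safe, this is an equilibrium of $G$.

By Pascal's identity, the total number of moves is at most
$$T(r,q-1)+1+T(r-1,q)=T(r,q).\qquad∎$$

Lemma 4 and Proposition 5 prove Theorem B(1).

**Remark (ties).** A game is *strongly solvable* if its equilibria form a nonempty product set that is closed under unilateral changes leaving the changing player's payoff unchanged. If every subgame is strongly solvable, then the game is anchored, so Proposition 5 applies.

Indeed, let $s$ be an equilibrium of $G$, and let $y$ be an equilibrium of $G[i=s_i]$. By the product property, we can pass from $s$ to $y$ through equilibria of $G[i=s_i]$, changing one coordinate at a time. Each change leaves the changing player's payoff unchanged, because both endpoints are equilibria of that subgame. By the closure property for $G$, all these profiles are equilibria of $G$. Hence $s_i$ is safe.

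### 4.2 Part 2

Let $\Gamma\in\mathsf U_{n-d}$ and put $K=(6m)^{d+2}$, so that $n\ge K^m$.

For a profile $x$ and a set $B$ of $d$ players, let $\Gamma[x,B]$ be the subgame in which the players of $B$ are fixed as in $x$ and all others keep all their strategies. Every subgame of $\Gamma[x,B]$ has a unique equilibrium. Let $\varphi(x,B)$ denote the equilibrium of $\Gamma[x,B]$.

Players outside $B$ have the same moves in $\Gamma[x,B]$ as in $\Gamma$. Applying part 1 to $\Gamma[x,B]$ therefore gives:

> **(∗)** In $\Gamma$, the scheduler can force play from $x$ to $\varphi(x,B)$ in at most $T$ moves.

Fix a starting profile $x$. We show that at most $m$ applications of (∗) reach an equilibrium of $\Gamma$.

**Step 1: strategy sets that are almost closed under $\varphi$.** A *system of size $t$* consists of profiles $x^1=x,x^2,\dots,x^t$ and a set $N\subseteq[n]$ such that:

* (a) for $2\le q\le t$, we have $x^q=\varphi(x^r,B)$ for some $r<q$ and some $d$-set $B$;
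* (b) for each $j\in N$, the strategies $x^1_j,\dots,x^t_j$ are distinct;
* (c) $|N|\ge n/K^{t-1}$.

A system of size 1 exists, with $N=[n]$. By (c), $N$ is nonempty, so (b) forces $t\le m$. Choose a system of maximum size $t$. Then $|N|\ge n/K^{m-1}\ge K$.

For $j\in N$ put $H_j=\{x^1_j,\dots,x^t_j\}$. For $r\le t$ and a $d$-set $B\subseteq N$, put
$$D(r,B)=\{j\in N:\varphi(x^r,B)_j\notin H_j\}.$$
This set is disjoint from $B$. Moreover,
$$|D(r,B)|<|N|/K. \tag{3}$$
Otherwise, appending $x^{t+1}=\varphi(x^r,B)$ and replacing $N$ by $D(r,B)$ would give a larger system.

**Step 2: exact closure on a small set of players.** Put $p=dt+1$, so that $d<p\le K\le|N|$. We claim that some $p$-set $P\subseteq N$ satisfies
$$D(r,B)\cap P=\varnothing\quad\text{for all }r\le t\text{ and all $d$-sets }B\subseteq P. \tag{4}$$

If $t=m$, then $H_j=S_j$ for all $j\in N$, and any $P$ works.

Suppose $t\le m-1$, so that $p\le dm$. Choose $P$ uniformly among the $p$-subsets of $N$. Conditional on $B\subseteq P$, a given $j\in N\setminus B$ lies in $P$ with probability
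$$\frac{p-d}{|N|-d}\le\frac p{|N|}.$$
By (3), the expected number of triples $(r,B,j)$ with $B\subseteq P$ and $j\in D(r,B)\cap P$ is at most
$$t\binom pd\frac pK\le\frac{m\,(3m)^d\,dm}{K}\le\frac{m^2(6m)^d}{K}<1.$$
Here we used $\binom pd\le(3p/d)^d$ and $d\le2^d$. So some $P$ has no such triple, which proves (4).

**Step 3: an equilibrium of the restricted game is an equilibrium of $\Gamma$.** Define a subgame $G$ by $G_j=H_j$ for $j\in P$ and $G_j=S_j$ for $j\notin P$. By (4), $\varphi(x^r,B)\in G$ for all $r\le t$ and all $d$-sets $B\subseteq P$.

Let $s$ be an equilibrium of $G$. At each of the $dt+1$ players of $P$, the profile $s$ agrees with one of $x^1,\dots,x^t$. Hence there are an index $r$ and a set $A\subseteq P$ of $d+1$ players such that $s$ agrees with $x^r$ on $A$.

Let $B$ be any $d$-subset of $A$. Both $s$ and $\varphi(x^r,B)$ lie in the subgame $G\cap\Gamma[x^r,B]$, and both are equilibria of it. This subgame has at most $n-d$ active players, so
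$$s=\varphi(x^r,B).$$
Consequently no player outside $B$ is unhappy at $s$ in $\Gamma$. Every player lies outside some $d$-subset of $A$, so $s$ is an equilibrium of $\Gamma$.

By (a), the scheduler reaches $x^r$ from $x$ with at most $t-1$ applications of (∗). One more application reaches $s$. This takes at most $tT\le mT$ moves. ∎

### 4.3 Part 3

With at most two strategies, an unhappy player has exactly one move. So it suffices to find a path of the stated length.

Call two profiles *far* if their distance exceeds $k$. We need two observations.

**(i) No three profiles are pairwise far.** Each player contributes at most 2 to the sum of the three pairwise distances, whereas $3(k+1)>2n$.

**(ii) Suppose $y,z\in G$, $y_i\ne z_i$, and $i$ is the only unhappy player in $G$ at both profiles. Then $y$ and $z$ are far.** Suppose they are not far. Let $w$ be an equilibrium of $Q=\langle y,z\rangle$, and assume by symmetry that $w_i=y_i$. Both $w$ and $y$ are equilibria of $Q[i=y_i]$, which has at most $k$ active players. Hence $w=y$. But the move of player $i$ at $y$ stays in $Q$, a contradiction.

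We now show by induction on $r$ that, in a subgame $G$ with $r$ active players, every profile $x$ has a path of length at most $r(2k+1)$ to an equilibrium of $G$. The case $r=0$ is trivial.

Let $r\ge1$, and fix an equilibrium $s$ of $G$ and an active player $i$. Call a profile of $G$ *good* if it is an equilibrium of $G$ or is not far from $s$. By Lemma 2, a good profile has a path of length at most $k$ to an equilibrium. We may therefore assume that $x$ is not good.

By induction, a path of length at most $(r-1)(2k+1)$ leads from $x$ to an equilibrium $y$ of $G[i=x_i]$. If $y$ is good, we are done.

Otherwise $x$ and $y$ are both far from $s$. By (i), $\operatorname{dist}(x,y)\le k$. By Lemma 2, we can replace the path from $x$ to $y$ with one of length at most $k$.

Player $i$ is the only unhappy player at $y$ in $G$. Let her move. By induction, at most $(r-1)(2k+1)$ further moves lead to an equilibrium $z$ of $G[i\ne x_i]$.

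If $z$ were not good, then $i$ would be the only unhappy player at $z$, and (ii) would make $s,y,z$ pairwise far. This contradicts (i), so $z$ is good. The total length is at most
$$k+1+(r-1)(2k+1)+k=r(2k+1).\qquad∎$$

## 5. Proof of Theorem C

We start from the four-player cycle construction of [2] and replace each player by a line of players who relay her choice.

**The base game.** Identify $\{0,1\}^4$ with the subsets of $\mathbb Z_4$. Let $Z$ be the directed 8-cycle with arcs
$$\{i\}\to\{i,i+1\}\to\{i+1\},\qquad i\in\mathbb Z_4.$$
No other edge of the cube joins two vertices of $Z$. Direct every edge with exactly one endpoint in $Z$ towards that endpoint. Direct all remaining edges from the smaller set to the larger.

These directed edges are the moves of a game $F$: on each edge in direction $i$, give player $i$ payoff 1 at the head and 0 at the tail. Let $f_i(w_{-i})$ be her unique best response in $F$.

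Every subgame $Q$ of $F$ has an equilibrium:

* If $Q$ is the whole cube, then $\mathbb Z_4$ is an equilibrium, since it has no neighbour in $Z$.
* If $Q$ is proper and meets $Z$, it cannot contain all of $Z$, because $Z$ uses both strategies of every player. So some vertex of $Z\cap Q$ has its successor outside $Q$. That vertex is an equilibrium of $Q$.
* If $Q$ misses $Z$, its largest set is an equilibrium.

**The $n$-player game.** Put $L=\lfloor n/4\rfloor$, and choose lengths $L_i\ge L$ for $i\in\mathbb Z_4$ with sum $n$. Line $i$ consists of the players $(i,1),\dots,(i,L_i)$, each with strategies $0$ and $1$. The *output* of a profile $x$ is the vector $w\in\{0,1\}^4$ given by $w_i=x_{(i,L_i)}$.

The *target* of player $(i,1)$ is $f_i(w_{-i})$. For $r>1$, the target of player $(i,r)$ is $x_{(i,r-1)}$. A player gets payoff 1 if she plays her target and 0 otherwise. No player's target depends on her own strategy.

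**The game lies in $\mathsf U_{2L-1}$.** Let $G$ be a subgame. Call a line *cut* if it contains an inactive player. For a cut line $i$, let $c_i$ be the strategy of its last inactive player. Let $Q$ be the subgame of $F$ that fixes $w_i=c_i$ for every cut line and leaves the other coordinates free.

We claim that the output map is a bijection from the equilibria of $G$ to those of $Q$.

At an equilibrium $x$ of $G$, every active player plays her target. Hence $w_i=c_i$ on cut lines and $w_i=f_i(w_{-i})$ on uncut lines, so $w$ is an equilibrium of $Q$. Also, $w$ determines $x$, by working along each line from its first player.

Conversely, let $w$ be an equilibrium of $Q$. Work along each line, giving inactive players their fixed strategies and active players their targets, with the first player's target computed from $w$. The resulting profile has output $w$, so it is an equilibrium of $G$. This proves the claim.

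It follows that $G$ has an equilibrium. If $G$ has at most $2L-1$ active players, then at most one line is uncut. In that case $Q$ is a vertex or a directed edge, so the equilibrium is unique.

**The game is not weakly acyclic.** Let $v\in Z$, and let $i$ be the only unhappy player of $F$ at $v$. For $0\le r<L_i$, define a profile $x(v,r)$ as follows. Each line $j\ne i$ plays $v_j$ throughout. In line $i$, the first $r$ players play $1-v_i$ and the rest play $v_i$.

This profile has output $v$, and its only unhappy player is $(i,r+1)$. If $r+1<L_i$, her move leads to $x(v,r+1)$. Otherwise it leads to $x(v',0)$, where $v'$ is the successor of $v$ on $Z$. So no path leaves this set of profiles, and none of them is an equilibrium. ∎

## 6. What remains open

The thresholds above are not claimed to be exact.

1. For two strategies per player, the least sufficient level lies between $2\lfloor n/4\rfloor$ and $\lfloor2n/3\rfloor$. What is its asymptotic value?
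2. Is there a constant $c<1$, independent of $m$, such that $\mathsf U_{\lceil cn\rceil}$ implies weak acyclicity?
3. For fixed $m\ge3$, can $d$ in Theorem B(2) be taken linear in $n$, as it can for better responses?

## References

1. K. R. Apt and S. Simon. A classification of weakly acyclic games. *Theory and Decision* 78 (2015), 501–524.
2. A. Fabrikant, A. D. Jaggard and M. Schapira. On the structure of weakly acyclic games. *Theory of Computing Systems* 53 (2013), 107–122. arXiv:1108.2092.
3. B. Gärtner, W. D. Morris and L. Rüst. Unique sink orientations of grids. *Proc. IPCO 2005*, 210–224.
4. T. Iimura. Unilaterally competitive games with more than two players. Research Paper No. 177, Tokyo Metropolitan University, 2017, revised 2018.
5. G. Kalai and D. J. Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. *Bulletin of the AMS* 26 (1992), 315–316.
6. I. Milchtaich. Potentials and weak potentials in acyclic and weakly acyclic games. arXiv:2608.25966, 2026.
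7. M. Plotkin. Binary codes with specified minimum distance. *IRE Transactions on Information Theory* 6 (1960), 445–450.
8. A. Richard. Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks. arXiv:1302.6346, 2013.
9. T. Szabó and E. Welzl. Unique sink orientations of cubes. *Proc. FOCS 2001*, 547–555.
10. S. Takahashi and T. Yamamori. The pure Nash equilibrium property and the quasi-acyclic condition. *Economics Bulletin* 3 (2002), 1–6.
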